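\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cmso}{\ensuremath{\mathsf{CMSO}_2}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\renewcommand{\phi}{\varphi}

\title{Counting induced sparse subgraphs in $C_{>t}$-free graphs\\ in quasipolynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$C_{>t}$-free} if each of its induced cycles has at most $t$ vertices. Gartland, Lokshtanov, Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski showed that in such a graph, a maximum-weight $d$-degenerate induced subgraph satisfying a fixed \cmso{} sentence can be found in time $n^{\Oh(\log^3 n)}$. We prove that these subgraphs can be \emph{counted exactly}, and in less time. In time $n^{\Oh(\log^2 n)}$ we construct a monotone arithmetic circuit for their generating polynomial, which yields algorithms for weighted counting, sampling, and optimization. Moreover, $t$ need not be a constant: for solutions of bounded treewidth, one algorithm handles all graphs in time $2^{\Oh(t^2\log^3 n)}$, where $t$ is the length of a longest induced cycle. The same tools show that $d$-degenerate $C_{>t}$-free graphs have treewidth $\Oh(dt^2)$, improving the bound $(dt)^{\Oh(t)}$ of Gartland et al.
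\end{abstract}

\section{Introduction}

Many problems on graphs ask for an induced subgraph that is sparse and has some prescribed property. The basic example is \textsc{Maximum Weight Independent Set} (\textsc{MWIS}); others ask for an induced forest, path, or planar graph. These problems are $\mathsf{NP}$-hard, and one would like to know which excluded induced subgraphs make them easier. Two central cases are \emph{$P_t$-free graphs}, which have no induced path on $t$ vertices, and the more general \emph{$C_{>t}$-free graphs}, in which every induced cycle has at most $t$ vertices.

Gartland and Lokshtanov~\cite{GL} solved \textsc{MWIS} on $P_t$-free graphs in quasipolynomial time, and Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski~\cite{PPR} gave a simpler and faster algorithm. These five authors then proved a general theorem~\cite{GLPPR}. For fixed $d$, $t$, and a sentence $\phi$ of counting monadic second-order logic \cmso, they find a maximum-weight set $S$ such that $G[S]$ is $d$-degenerate and satisfies~$\phi$. The running time is $n^{\Oh(\log^3 n)}$ on $C_{>t}$-free graphs and $n^{\Oh(\log^2 n)}$ on $P_t$-free graphs.

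Polynomial-time algorithms for problems of this kind have been given for $C_{>4}$-free graphs~\cite{ACPRS} and $P_6$-free graphs~\cite{CMPPR}, and for the related \textsc{List 3-Coloring} problem on all $P_t$-free graphs~\cite{HZ}. Nikabadi and Rz\k{a}\.zewski~\cite{NR} recently extended the $P_t$-free case of~\cite{GLPPR} to graphs of bounded induced $P_t$-packing branchwidth. For $C_{>t}$-free graphs with general $t$, the best published bound that we know of is the one in~\cite{GLPPR}.

On graphs of bounded treewidth, \cmso-definable sets can be counted as well as optimized~\cite{CMR}. The general algorithms above do not count. The algorithm of~\cite{GLPPR} guesses a degeneracy ordering and separators of the solution, so it reaches one solution in many ways. The algorithm of~\cite{NR} uses representative families, so it discards solutions. (For plain independent sets these difficulties do not arise, and the known branching algorithms can be used to count.)

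\paragraph{Our results.}
A \emph{monotone circuit} is an arithmetic circuit with addition and multiplication gates whose inputs are variables and the constants $0$ and $1$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Fix integers $d\geq 0$ and $t\geq 3$ and a \cmso{} sentence $\phi$. Given an $n$-vertex $C_{>t}$-free graph $G$, one can construct in time $n^{\Oh(\log^2 n)}$ a monotone circuit computing the polynomial
\[
\sum_{S}\ \prod_{v\in S}x_v,
\]
where $S$ ranges over the subsets of $V(G)$ for which $G[S]$ is $d$-degenerate and satisfies $\phi$.
\end{theorem}

We derive it from a statement in which $t$ is neither fixed nor known to the algorithm. A \emph{colored set} in $G$ is a set $S\subseteq V(G)$ with a map $\gamma\colon S\to\{1,\ldots,q\}$, which need not be a proper coloring. Its monomial is $x^S=\prod_{v\in S}x_{v,\gamma(v)}$. Colors let us encode free vertex-set variables of a formula.

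\begin{theorem}\label{thm:uniform}
Fix integers $k,q\geq 1$ and a \cmso{} sentence $\phi$ about graphs with $q$ vertex colors. There is an algorithm that, given an arbitrary $n$-vertex graph $G$, constructs a monotone circuit for $\sum_S x^S$, where $S$ ranges over the colored sets for which $G[S]$ has treewidth at most $k$ and satisfies $\phi$. If $G$ is $C_{>t}$-free, $t\geq 3$, then the running time is $2^{\Oh(t^2\log^3 n)}$. The hidden constant depends only on $k$, $q$, and $\phi$.
\end{theorem}

Thus the running time stays quasipolynomial when induced cycles of polylogarithmic length are allowed. A polynomial dependence on $t$ in the exponent is unavoidable under the Exponential Time Hypothesis. Indeed, a graph covered by $r\geq 2$ cliques is $C_{>2r}$-free, and under that hypothesis one cannot decide in time $f(r)n^{o(r)}$ whether it has an independent set of size $r$~\cite[Chapter 14]{book}.

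\paragraph{Corollaries.}
A monotone circuit can be evaluated in any commutative semiring. Evaluating in $(\max,+)$ and tracing back an optimal choice solves the problem of~\cite{GLPPR} on $C_{>t}$-free graphs in time $n^{\Oh(\log^2 n)}$, the bound obtained there for $P_t$-free graphs. Evaluating in $\mathbb{N}[z]$ at $x_v=z$ counts the solutions of every size. For example, we can count the feedback vertex sets, induced trees, or induced planar subgraphs of a given size. To sample a uniformly random solution, evaluate at $x_v=1$ and descend from the output. At a product, follow all inputs; at a sum, follow one input chosen with probability proportional to its value.

The algorithm itself is not specific to $C_{>t}$-free graphs. Together with a lemma of~\cite{NR}, it also counts in time $n^{\Oh(\log^2 n)}$ on graphs of bounded induced $P_t$-packing branchwidth; see Section~\ref{sec:final}.

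\paragraph{Degeneracy and treewidth.}
To pass from Theorem~\ref{thm:uniform} to Theorem~\ref{thm:main}, we need that $d$-degenerate $C_{>t}$-free graphs have bounded treewidth. This follows from work of Wei\ss auer~\cite{Wei}, and~\cite{GLPPR} gives the bound $(dt)^{\Oh(t)}$. For maximum degree $\Delta$ in place of degeneracy, the bound $\Oh(\Delta t)$ is known~\cite{KLNS}. Our tools give a polynomial bound.

\begin{theorem}\label{thm:tw}
For all $d\geq 1$ and $t\geq 3$, every $d$-degenerate $C_{>t}$-free graph has treewidth $\Oh(dt^2)$.
\end{theorem}

Complete graphs show that the dependence on $d$ is optimal.

\paragraph{Limitations.}
We do not obtain exact counting in polynomial time, and for $P_t$-free graphs with fixed $t$ our running time only matches that of~\cite{GLPPR}. We also do not know whether $t^2$ can be replaced by $t$ in Theorems~\ref{thm:uniform} and~\ref{thm:tw}.

\section{Overview}

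\paragraph{Partitioning the solutions.}
We compute a family of $n^{\Oh(\log n)}$ pairs $(Z,A)$ in which $Z$ is a balanced separator and $A\subseteq Z$ has size $\Oh(\log n)$. Every sparse set $S$ satisfies $S\cap Z=A$ for \emph{exactly one} pair. The family comes from a decision tree that only asks whether a vertex belongs to~$S$, so no degeneracy ordering is guessed. A vertex is set aside once it has $2d$ selected neighbors. By sparsity, few of these vertices belong to $S$, and we enumerate the possibilities at the end.

We describe the tree by the branching game with ``lives'' used in~\cite{NR}. It builds on the neighbor-depth of Bergougnoux, Korhonen, and Razgon~\cite{BKR}, who also observed that good pivots can be found by exhaustive search.

\paragraph{Choosing pivots.}
The combinatorial task is to split a $C_{>t}$-free graph using $\Oh(t^2\log n)$ selected vertices. As in~\cite{GLPPR}, we first try to hit the central parts of the subgraphs that connect triples of vertices. This fails when the graph resembles a long path. In that case, \cite{GLPPR} uses a secondary strategy whose objects change during the branching, at a cost of $\Oh(\log^2 n)$ selections. We show instead that there is one \emph{fixed} family of pairwise touching $t$-vertex paths whose destruction splits the graph. Such a family is destroyed with $\Oh(t^2\log n)$ selections, which saves the logarithmic factor.

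\paragraph{\cmso{} properties.}
We recurse into the components left by the separator, keeping all selected vertices as a boundary $B$. The boundary is too large for tables indexed by all \cmso{} types. However, protrusion replacement~\cite{meta} turns every partial solution into an equivalent graph of size $\Oh(|B|+1)$. We group partial solutions by the outcome of these replacements and add up their monomials. For the treatment of large boundaries in the optimization setting, see~\cite{LPR}.

\section{Preliminaries}

Graphs are finite and simple, and $t\geq 3$ throughout. In running times we assume $n\geq 2$. We write $N[X]$ for the closed neighborhood of a vertex set $X$, and $N(X)=N[X]\setminus X$. A set is \emph{connected} if it is nonempty and induces a connected graph. Sets $X$ and $Y$ \emph{touch} if $N[X]\cap Y\neq\emptyset$. We identify paths and components with their vertex sets. A graph is \emph{$d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$. Any $m$ vertices of such a graph span at most $dm$ edges. Graphs of treewidth at most $k$ are $k$-degenerate.

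\begin{lemma}\label{lem:few}
Let $G$ be $d$-degenerate, $d\geq 1$, and let $A\subseteq V(G)$. At most $|A|$ vertices outside $A$ have $2d$ or more neighbors in $A$.
\end{lemma}
\begin{proof}
If $E$ is the set of these vertices, counting the edges of $G[A\cup E]$ gives $2d|E|\leq d(|A|+|E|)$.
\end{proof}

We use the absence of long induced cycles only through the following observation from~\cite{GLPPR}.

\begin{lemma}\label{lem:link}
Let $G$ be $C_{>t}$-free and let $X$ be a connected set. If an induced path has both ends in $N[X]$ and no internal vertex in $N[X]$, then it has at most $t-1$ vertices.
\end{lemma}
\begin{proof}
We may assume that the path has an internal vertex. Then its ends are nonadjacent and lie outside $X$. A shortest path between them with interior in $X$ completes it to an induced cycle with at least one more vertex.
\end{proof}

The next lemma is Gy\'arf\'as's path argument~\cite{Gya}, adapted to $C_{>t}$-free graphs by Chudnovsky et al.~\cite{CPPT}. We include a proof of the form we need.

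\begin{lemma}\label{lem:gyarfas}
Let $G$ be a connected $C_{>t}$-free graph and let $W\subseteq V(G)$. There is a connected set $X$ with $|X|\leq t$ such that every component of $G-N[X]$ has at most $|W|/2$ vertices of $W$.
\end{lemma}
\begin{proof}
Call a set \emph{big} if it has more than $|W|/2$ vertices of $W$. Any two big sets intersect. Let $K_0=V(G)$ and choose any vertex $x_1$. Given $x_1,\ldots,x_i$, let $K_i$ be the big component of $G-N[\{x_1,\ldots,x_i\}]$, and stop if there is none. Otherwise choose $x_{i+1}\in K_{i-1}\setminus K_i$ with a neighbor in $K_i$. This is possible because $K_{i-1}$ is connected, contains $K_i$, and meets $N[x_i]$. The vertex $x_{i+1}$ is adjacent to $x_i$ and lies outside $N[\{x_1,\ldots,x_{i-1}\}]$. So the process stops with an induced path $x_1,\ldots,x_j$. If $j\leq t$, we are done.

Otherwise let $X=\{x_{j-t+1},\ldots,x_j\}$. We claim that $N(K_{j-1})\subseteq N[X]$. Suppose $u\in N(K_{j-1})\setminus N[X]$. Then $u$ has a neighbor on the path, and the last such neighbor $x_i$ has $i\leq j-t$. The induced path $u,x_i,\ldots,x_j$ contradicts Lemma~\ref{lem:link} for the connected set $K_{j-1}$.

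Hence a big component of $G-N[X]$ would lie in $K_{j-1}\setminus N[x_j]$, and the process would not have stopped.
\end{proof}

\section{Branching framework}\label{sec:framework}

\subsection{The splitting game}

Let $G$ be a graph with $n\geq 1$ vertices and let $D\geq 1$. A \emph{position} is a map $\ell\colon V(G)\to\{0,\ldots,D\}$. A vertex $v$ is \emph{alive} if $\ell(v)>0$ and \emph{dead} otherwise. Let $G_\ell$ be the graph induced by the alive vertices. The position is \emph{terminal} if every component of $G_\ell$ has at most $11n/12$ vertices.

In a nonterminal position we choose an alive vertex $v$, the \emph{pivot}, and an adversary chooses one of two outcomes.
\begin{itemize}[nosep]
\item A \emph{failure} sets $\ell(v)$ to $0$. The new position is $\ell_v^-$.
\item A \emph{success} sets $\ell(v)$ to $0$ and subtracts $1$ from $\ell(u)$ for every alive neighbor $u$ of $v$. The new position is $\ell_v^+$.
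\end{itemize}
We want to reach a terminal position after few successes. Accordingly, put $\val(\ell)=0$ if $\ell$ is terminal, and otherwise
\[
\val(\ell)=\min_{v\text{ alive}}\ \max\bigl\{\val(\ell_v^-),\,1+\val(\ell_v^+)\bigr\}.
\]
Let $\val_D(G)$ be the value of the initial position $\ell\equiv D$. The following lemma is due to~\cite{BKR,NR}.

\begin{lemma}\label{lem:test}
If $\ell'\leq\ell$ pointwise, then $\val(\ell')\leq\val(\ell)$. For fixed $D$, one can decide whether $\val(\ell)\leq b$ in time $n^{\Oh(b+1)}$.
\end{lemma}
\begin{proof}
For the first claim we use induction on $\sum_v\ell(v)$. We may assume that $\ell'$, and hence $\ell$, is nonterminal. Let $v$ be an optimal pivot for $\ell$. If $v$ is alive in $\ell'$, use it as the pivot and apply induction to both outcomes. Otherwise $\ell'\leq\ell_v^-$, so $\val(\ell')\leq\val(\ell_v^-)\leq\val(\ell)$.

For the second claim, answer yes if $\ell$ is terminal. Otherwise search recursively for an alive $v$ with $\val(\ell_v^+)\leq b-1$, and answer no if there is none. If there is one, then $\val(\ell)\leq b$ holds if and only if $\val(\ell_v^-)\leq b$, by the first claim. So we replace $\ell$ by $\ell_v^-$ and repeat. In total we make at most $n^2$ tests with parameter $b-1$.
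\end{proof}

\subsection{An exact family of separators}

\begin{lemma}\label{lem:family}
Fix $d\geq 1$. Let $G$ be an $n$-vertex graph and let $s=\val_{2d}(G)$. In time $n^{\Oh(s+1)}$ one can compute a family $\Pc$ of at most $(n+1)^{2s}$ pairs $(Z,A)$, with $A\subseteq Z\subseteq V(G)$, such that:
\begin{enumerate}[label=(\roman*),nosep]
\item for every pair, $|A|\leq 2s$ and every component of $G-Z$ has at most $11n/12$ vertices;
\item every $S\subseteq V(G)$ satisfies $S\cap Z=A$ for at most one pair;
\item if $G[S]$ is $d$-degenerate, then there is such a pair.
\end{enumerate}
\end{lemma}
\begin{proof}
Find $s$ by Lemma~\ref{lem:test}. Build a binary tree whose nodes are labelled by pairs $(\ell,b)$ with $\val(\ell)\leq b$. The root has the initial position and $b=s$. Nodes with terminal positions are leaves. At any other node, find an alive $v$ with $\val(\ell_v^+)\leq b-1$ and create the children $(\ell_v^-,b)$ and $(\ell_v^+,b-1)$. The tree has depth at most $n$. A leaf is determined by its sequence of successful pivots, so there are at most $(n+1)^s$ leaves.

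Consider a leaf. Let $Z$ be its set of dead vertices, $A_0$ its set of successful pivots, and $E$ the set of dead vertices that were never pivots on the path to it. Every vertex of $E$ has at least $2d$ neighbors in $A_0$. For each $A_1\subseteq E$ with $|A_1|\leq|A_0|$, put $(Z,A_0\cup A_1)$ in $\Pc$. The bound on $|\Pc|$ and property~(i) follow.

A set $S$ determines one leaf: descend from the root, declaring a success exactly when the pivot belongs to $S$. If $S\cap Z=A_0\cup A_1$ for some pair, then the pair comes from this leaf and $A_1=S\cap E$. This proves~(ii). If $G[S]$ is $d$-degenerate, then Lemma~\ref{lem:few}, applied to $G[S]$, gives $|S\cap E|\leq|A_0|$ at this leaf. This proves~(iii).
\end{proof}

\section{Branching strategy: choosing pivots in $C_{>t}$-free graphs}

This section bounds the value of the game.

\begin{lemma}\label{lem:value}
If $G$ is an $n$-vertex $C_{>t}$-free graph, then $\val_D(G)\leq 10^4\,t^2\,(\ln(n+1)+D)$.
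\end{lemma}

Only the existence of a good strategy matters, since Lemma~\ref{lem:family} finds its own pivots.

\subsection{Connectors and cores}

The notions and the two lemmas of this subsection come from~\cite{GLPPR}, up to minor changes.

Let $\tau=(u_1,u_2,u_3)$ be a triple of vertices, possibly with repetitions. A \emph{connector} for $\tau$ consists of three paths $L_1,L_2,L_3$, its \emph{legs}, where $L_i$ runs from a vertex $a_i$ to $u_i$. We require that either $a_1=a_2=a_3$ and the legs are otherwise disjoint, or the legs are disjoint and $a_1a_2a_3$ is a triangle. We also require that for $i\neq j$, the set $L_i\cup L_j$ induces a path from $u_i$ to $u_j$. The \emph{core} consists of the first $t$ vertices of each leg, or the whole leg if it is shorter. So a core has at most $3t$ vertices. A connector in an induced subgraph of $G$ is also a connector in $G$.

\begin{lemma}\label{lem:connector}
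Every triple of vertices of a connected graph has a connector.
\end{lemma}
\begin{proof}
Work in a minimal connected induced subgraph containing the triple. Let $P$ be a shortest $u_1$--$u_2$ path. If $u_3\in P$, take $a_1=a_2=a_3=u_3$. Otherwise take a shortest path from $u_3$ to $P$, and let $p$ be its last vertex outside $P$. No earlier vertex has a neighbor on $P$. If $p$ had two nonconsecutive neighbors on $P$, we could delete the vertices between them, contrary to minimality. So $p$ has one neighbor or two consecutive neighbors on $P$, which gives the two forms of a connector.
\end{proof}

A set $X$ \emph{splits} $\tau$ in $G$ if for all $i\neq j$, no component of $G-N[X]$ contains both $u_i$ and $u_j$.

\begin{lemma}\label{lem:core}
In a $C_{>t}$-free graph, a connected set $X$ that splits $\tau$ touches the core of every connector for $\tau$.
\end{lemma}
\begin{proof}
The set $N[X]$ meets each path $L_i\cup L_j$, so it meets at least two legs. Take the first vertex of $N[X]$ on each of two such legs. If neither lies in the core, the path between them in the connector contradicts Lemma~\ref{lem:link}.
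\end{proof}

\subsection{Routes between distant sets}

Let $X$ and $Y$ be connected sets with $\dist(X,Y)\geq t+3$. A \emph{route} is an induced path $p_1,\ldots,p_r$ such that $p_1$ is its only vertex in $N[X]$ and $p_r\in N[Y]$. The distance assumption implies that $r>t$ and that $p_1,\ldots,p_t$ lie outside $N[Y]$. We call $\{p_1,\ldots,p_t\}$ the \emph{head} of the route.

\begin{lemma}\label{lem:heads}
In a $C_{>t}$-free graph, any two heads touch.
\end{lemma}
\begin{proof}
Suppose that routes $P$ and $P'$ have heads $Q$ and $Q'$ that do not touch. The set $X\cup Q$ is connected. Its closed neighborhood contains the first vertex of $P'$ and no other vertex of $Q'$. By Lemma~\ref{lem:link}, it contains no later vertex of $P'$ either. Hence $P'$ does not touch $Q$.

Now $X\cup P'\cup Y$ is connected. Its closed neighborhood contains both ends of $P$, but none of the vertices in positions $2,\ldots,t$ of $P$. An initial segment of $P$ therefore contradicts Lemma~\ref{lem:link}.
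\end{proof}

The following dichotomy drives both the algorithm and the treewidth bound. The choice of $X$ and $Y$ in its proof follows~\cite{GLPPR}; the new part is the family in outcome~(b).

\begin{lemma}\label{lem:dichotomy}
Let $G$ be a connected $C_{>t}$-free graph and let $W\subseteq V(G)$ have size $m\geq 1$. At least one of the following holds.
\begin{enumerate}[label=(\alph*),nosep]
\item Some connected set of at most $4t$ vertices splits at least $m^3/144$ triples of $W^3$.
\item There is a family $\Fc$ of pairwise touching $t$-vertex sets with the following property: if $Z$ meets every member of $\Fc$, then every component of $G-Z$ has at most $11m/12$ vertices of $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be given by Lemma~\ref{lem:gyarfas}. Suppose first that every component of $G-N[X]$ has at most $m/6$ vertices of $W$. Then two given entries of a random triple of $W^3$ lie in a common component with probability at most $1/6$. So $X$ splits at least half of the triples, and (a) holds.

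Otherwise there is a component $C$ of $G-N[X]$ with $m/6<|W\cap C|\leq m/2$. Apply Lemma~\ref{lem:gyarfas} to $G[C]$ and $W\cap C$, obtaining $Y\subseteq C$.

Suppose $\dist_G(X,Y)\leq t+2$. Joining $X$ and $Y$ by a shortest path gives a connected set $X'$ with at most $3t+1\leq 4t$ vertices. At least half of the pairs $(u_1,u_2)\in(W\cap C)^2$ do not lie in a common component of $G[C]-N[Y]$. For each such pair and each $u_3\in W\setminus C$, the set $X'$ splits $(u_1,u_2,u_3)$. This gives at least $\frac12(m/6)^2(m/2)=m^3/144$ triples, so (a) holds.

Now suppose $\dist_G(X,Y)\geq t+3$. Let $\Fc$ be the family of all heads. They pairwise touch by Lemma~\ref{lem:heads}.

Call a component of $G[C]-N[Y]$ \emph{exposed} if it has a neighbor in $N[X]$. We claim that at most one component is exposed. Suppose $C_1$ and $C_2$ both are. Each has a neighbor in $N[Y]$, because $C$ is connected. So $N[X]\cup C_2\cup N[Y]$ is connected. Take a shortest path in $C_1$ from a vertex with a neighbor in $N[X]$ to a vertex with a neighbor in $N[Y]$. Lemma~\ref{lem:link}, applied to $N[X]\cup C_2\cup N[Y]$, shows that it has at most $t-2$ edges. Thus $\dist_G(X,Y)\leq t+2$, a contradiction.

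Let $Z$ meet every head, and let $K$ be a component of $G-Z$. If $K\subseteq C$ or $K\cap C=\emptyset$, then $|K\cap W|\leq 5m/6$. Otherwise $K$ meets $N(C)\subseteq N[X]$. Then $K$ avoids $N[Y]$, since a shortest path in $K$ from $N[X]$ to $N[Y]$ would be a route avoiding $Z$. Following a path in $K$ until it leaves $C$, we see that every vertex of $K\cap C$ lies in an exposed component. There is only one, and it has at most half of the vertices of $W\cap C$. Hence $K$ misses more than $m/12$ vertices of $W$, and (b) holds.
\end{proof}

\subsection{The strategy}

\begin{proof}[Proof of Lemma~\ref{lem:value}]
Put $\Lambda=\ln(n+1)+D$. In a position $\ell$, give a vertex set $T$ the weight
\[
w_\ell(T)=\begin{cases}2^{\sum_{v\in T}\ell(v)}&\text{if all vertices of $T$ are alive,}\\ 0&\text{otherwise.}\end{cases}
\]
The weight of a family is the sum of the weights of its members. Weights never increase. A success at a pivot $x$ at least halves the weight of every set meeting $N[x]$.

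\emph{First stage.} In a nonterminal position, $G_\ell$ has a component $C$ with more than $11n/12$ vertices. Apply Lemma~\ref{lem:dichotomy} to $G[C]$ with $W=C$. If (b) holds, go to the second stage. Otherwise we choose a pivot as follows.

For $\tau\in V(G)^3$, let $\Bc_\tau$ be the set of cores of connectors for $\tau$ in $G_\ell$. These families only shrink during the game. In the spirit of~\cite{PPR,GLPPR}, consider
\[
\Psi=\sum_{\tau\in V(G)^3}\ln\bigl(1+w_\ell(\Bc_\tau)\bigr).
\]
This quantity is nonnegative and never increases. There are fewer than $(n+1)^{3t}$ possible cores, each of weight at most $2^{3tD}$. Hence $\Psi\leq 3t\Lambda n^3$.

Let $X$ be the set from (a), and let $\mathcal{T}$ be the set of triples of $C^3$ that it splits in $G[C]$. Then $|\mathcal{T}|\geq(11n/12)^3/144\geq n^3/200$. For $\tau\in\mathcal{T}$, Lemma~\ref{lem:connector} gives $w_\ell(\Bc_\tau)\geq 1$. Let $p_\tau(x)$ be the fraction of this weight carried by the cores that meet $N[x]$. By Lemma~\ref{lem:core}, $\sum_{x\in X}p_\tau(x)\geq 1$. So some $x\in X$ satisfies
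\[
\sum_{\tau\in\mathcal{T}}p_\tau(x)\geq\frac{n^3}{800t},
\]
and we choose it as the pivot. For $w\geq 1$ and $0\leq p\leq 1$ we have $1+w(1-p/2)\leq(1+w)(1-p/4)$. Thus a success decreases the term of $\tau\in\mathcal{T}$ by at least $p_\tau(x)/4$, and decreases $\Psi$ by at least $n^3/(3200t)$. The first stage therefore has at most $9600t^2\Lambda$ successes.

\emph{Second stage.} Fix the component $C$ and the family $\Fc$ from (b) for the rest of the game. While $w_\ell(\Fc)>0$, take a member $Q\in\Fc$ whose vertices are all alive. It touches every member of $\Fc$. So for some $x\in Q$, the members meeting $N[x]$ carry at least a $1/t$ fraction of the weight. Choose $x$ as the pivot. A success multiplies $w_\ell(\Fc)$ by at most $1-1/(2t)$. This weight is initially at most $e^{t\Lambda}$, and it is at least $1$ while positive. So the stage has at most $2t^2\Lambda+1$ successes.

Once $w_\ell(\Fc)=0$, the dead vertices meet every member of $\Fc$. By (b), the components of $G_\ell$ inside $C$ have at most $11|C|/12$ vertices. The other components have fewer than $n/12$ vertices. So the position is terminal, and the total number of successes is at most $10^4t^2\Lambda$.
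\end{proof}

\section{The treewidth of degenerate $C_{>t}$-free graphs}

When $G$ itself is sparse, we can select every proposed vertex and count, in hindsight, how often a surviving core was touched. This removes the dependence on $n$.

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Let $\varepsilon=1/1000$. We show that for every $W\subseteq V(G)$ there is a set of $\Oh(dt^2)$ vertices whose removal leaves at most $(1-\varepsilon)|W|$ vertices of $W$ in each component. Applying this a constant number of times, each time to the part of $W$ in the heaviest component, improves $1-\varepsilon$ to $1/2$. It is standard that if every $W$ has such a separator of size at most $r$, then the treewidth is $\Oh(r)$~\cite[Section 7.6]{book}.

Fix $W$ of size $m\geq 1$. For $A\subseteq V(G)$, let $\overline{A}$ consist of $A$ and all vertices with at least $2d$ neighbors in $A$. By Lemma~\ref{lem:few}, $|\overline{A}|\leq 2|A|$.

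Start with $A_0=\emptyset$. In round $i$, let $C_i$ be the component of $G-\overline{A_{i-1}}$ with more than $(1-\varepsilon)m$ vertices of $W$. If there is none, return $\overline{A_{i-1}}$. Otherwise apply Lemma~\ref{lem:dichotomy} to $G[C_i]$ and $W\cap C_i$.

If (b) holds, take a maximal collection of pairwise disjoint members of $\Fc$, say $h$ of them. Their union has $ht$ vertices and spans at least $\binom h2$ edges, so $h\leq 2dt+1$. By maximality, this union meets every member of $\Fc$. Return it together with $\overline{A_{i-1}}$; by (b), this is a separator as required.

Otherwise let $X_i\subseteq C_i$ be the set from (a), put $A_i=A_{i-1}\cup X_i$, and continue. The sets $X_i$ are pairwise disjoint, and $C_1\supseteq C_2\supseteq\cdots$.

It remains to bound the number of rounds. Suppose $C_{r+1}$ exists. For every triple of $(W\cap C_{r+1})^3$, fix a connector in $G[C_{r+1}]$. Its core avoids $\overline{A_r}$, so it has fewer than $6dt$ neighbors in $A_r$. Hence it touches fewer than $6dt$ of the sets $X_1,\ldots,X_r$. On the other hand, for each $i\leq r$, the set $X_i$ splits in $G[C_i]$ at least
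\[
\Bigl(\frac{(1-\varepsilon)^3}{144}-3\varepsilon\Bigr)m^3\geq\frac{m^3}{300}
\]
of these triples. By Lemma~\ref{lem:core}, it touches their cores. Double counting gives $r\leq 1800dt$. Each round adds at most $4t$ vertices to $A_i$, so the returned set has size $\Oh(dt^2)$.
\end{proof}

\section{\cmso{} and counting}

For a graph $G$, let $s_D(G)$ be the maximum of $\val_D(G')$ over its nonempty induced subgraphs $G'$. Note that $s_D(G)\geq 1$. We prove the following statement about arbitrary graphs.

\begin{theorem}\label{thm:general}
For fixed $k$, $q$, and $\phi$, the circuit described in Theorem~\ref{thm:uniform} can be constructed in time $n^{\Oh(s\log n)}$, where $s=s_{2k}(G)$. The algorithm does not need to know $s$.
\end{theorem}

Having treewidth at most $k$ is characterized by finitely many excluded minors, so it is expressible in \cmso. Let $\psi$ be the conjunction of this property with $\phi$.

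\subsection{Small equivalent graphs}

For a finite set $B$, a \emph{$B$-graph} is a graph that contains $B$ as an independent set and whose other vertices, called \emph{inner}, are colored. Inner vertices may be renamed freely. A \emph{context} for $B$ is a colored graph $F$ with $B\subseteq V(F)$. For a $B$-graph $H$, let $F\oplus H$ be the union of $F$ and $H$, taken so that they share exactly the vertices of $B$. The $B$-graph $H\oplus H'$ is defined in the same way.

Two $B$-graphs $H$ and $H'$ are \emph{equivalent} if for every context $F$,
\[
F\oplus H\models\psi\quad\Longleftrightarrow\quad F\oplus H'\models\psi.
\]
We call $H$ \emph{viable} if $F\oplus H\models\psi$ for some context $F$. Viability is preserved by equivalence, and viable graphs have treewidth at most $k$. We use the following standard form of Courcelle's theorem.

\begin{proposition}[\cite{Cou,CE}]\label{prop:courcelle}
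For every fixed finite set $B$, there are finitely many equivalence classes of $B$-graphs. The class of a given $B$-graph of treewidth at most $k$ can be determined in linear time.
\end{proposition}

The next lemma is an instance of protrusion replacement~\cite{meta}.

\begin{lemma}\label{lem:reduce}
There is a constant $c=c(k,q,\phi)$ and a polynomial-time algorithm that, given any set $B$ and a $B$-graph $H$ of treewidth at most $k$, returns an equivalent $B$-graph with at most $c(|B|+1)$ vertices and edges.
\end{lemma}
\begin{proof}
Compute a tree decomposition of $H$ of width at most $k$ on a rooted binary tree $T$~\cite{Bod}. Mark the root and, for each $v\in B$, one node whose bag contains $v$. Close the marked set under least common ancestors. The resulting set $M$ has $\Oh(|B|+1)$ nodes. The forest $T-M$ has $\Oh(|B|+1)$ components, each adjacent to at most two nodes of $M$. Let $Y\supseteq B$ be the union of the bags of $M$. Then $H[Y]$ has $\Oh(|B|+1)$ vertices and edges.

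For a component $T_i$ of $T-M$, let $I_i$ be the set of vertices outside $Y$ that occur in its bags. The sets $I_i$ partition $V(H)\setminus Y$. Moreover, $B_i=N_H(I_i)$ is contained in at most two bags of $M$, so $B_i\subseteq Y$ and $|B_i|\leq 2k+2$. The vertices $I_i\cup B_i$ and the edges incident with $I_i$ form a $B_i$-graph. By Proposition~\ref{prop:courcelle}, we can replace it with an equivalent member of a fixed finite list. Each replacement preserves the equivalence class of $H$, because the rest of $H$, together with any context for $B$, forms a context for $B_i$. After all replacements the graph has the required size.
\end{proof}

We call the outputs of this algorithm \emph{reduced}, and number their inner vertices $1,2,\ldots$. Listing edges and colors shows that there are at most $(|B|+2)^{\Oh(|B|+1)}$ reduced $B$-graphs.

\subsection{Tables}

Let $U,B\subseteq V(G)$ be disjoint. For a colored set $S\subseteq U$, let $H_B(S)$ be the $B$-graph obtained from $G[S\cup B]$ by deleting the edges inside $B$.

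A \emph{table} for $(U,B)$ is a list of entries $(R,g)$, where $R$ is a $B$-graph and $g$ is a gate of the circuit under construction. Each entry stands for a family of colored subsets of $U$, which is not stored. We require:
\begin{enumerate}[label=(T\arabic*),nosep]
\item the gate $g$ computes the sum of $x^S$ over the family of its entry;
\item the families of different entries are disjoint;
\item $H_B(S)$ is equivalent to $R$ for every $S$ in the family of $(R,g)$;
\item every colored set $S\subseteq U$ for which $H_B(S)$ is viable belongs to some family.
\end{enumerate}
To \emph{compress} a table, delete the entries whose graph has treewidth greater than $k$, and apply Lemma~\ref{lem:reduce} to the other graphs. Then merge entries with identical graphs by adding their gates and uniting their families. Compression takes time polynomial in the size of the table. It preserves (T1) because the merged families are disjoint, and (T4) because the deleted graphs are not viable. It clearly preserves (T2) and (T3).

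\subsection{The recursion}

We compute a compressed table for $(U,B)$, where $U\neq\emptyset$. Apply Lemma~\ref{lem:family} to $G[U]$ with $d=k$, obtaining $\Pc$. For each $(Z,A)\in\Pc$, let $B'=B\cup A$, let $C_1,\ldots,C_r$ be the components of $G[U]-Z$, and perform the following steps. We allow $r=0$, which ends the recursion.
\begin{enumerate}
\item Recursively compute a compressed table for each $(C_i,B')$.
\item Start with the table for $(\emptyset,B')$ whose only entry is the edgeless graph on $B'$ with the constant gate~$1$. For $i=1,\ldots,r$, replace the current table by the list of all $(R\oplus R',\,g\cdot g')$, where $(R,g)$ is a current entry and $(R',g')$ is an entry for $(C_i,B')$, and compress. We end with a table for $(U\setminus Z,B')$.
\item For each entry $(R,g)$ of this table and each coloring $\gamma$ of $A$, form a $B$-graph $R^\gamma$. To do so, add to $R$ all edges of $G[B']$ with an end in $A$, color $A$ by $\gamma$, and declare the vertices of $A$ inner. Output the entry $\bigl(R^\gamma,\ g\cdot\prod_{v\in A}x_{v,\gamma(v)}\bigr)$.
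\end{enumerate}
Finally, collect the entries output for all pairs of $\Pc$ and compress the list.

\subsection{Correctness}

The operations $(H,H')\mapsto H\oplus H'$ and $H\mapsto H^\gamma$ respect equivalence, and if the result is viable, then so are the arguments. Both facts hold because everything other than a given argument can be absorbed into its context.

We use induction on $|U|$. In Step~2, the family of a new entry consists of the unions $S\cup S'$, with $S$ and $S'$ taken from the families of the two old entries. These sets lie in $C_1\cup\dots\cup C_{i-1}$ and $C_i$, respectively. So the union determines both of them, which gives (T1) and (T2). There are no edges between them, so $H_{B'}(S\cup S')=H_{B'}(S)\oplus H_{B'}(S')$. This gives (T3) and (T4).

In Step~3, the family of an entry consists of the sets $S=S'\cup A$, where $S'$ is in the old family and $A$ is colored by $\gamma$. Condition (T1) is immediate, and (T3) follows from $H_B(S)=H_{B'}(S')^\gamma$. Families that come from the same pair $(Z,A)$ are disjoint, since $S$ determines $S'$ and $\gamma$. All their members satisfy $S\cap Z=A$. Hence families from different pairs are disjoint by Lemma~\ref{lem:family}(ii), and (T2) holds.

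For (T4), suppose $H_B(S)$ is viable. Then $G[S]$ has treewidth at most $k$ and is $k$-degenerate. By Lemma~\ref{lem:family}(iii), $S\cap Z=A$ for some pair. The graph $H_{B'}(S\setminus A)$ is viable, so $S\setminus A$ belongs to a family after Step~2. Thus $S$ belongs to a family after Step~3.

\subsection{Complexity analysis and conclusions}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Compute a compressed table for $(V(G),\emptyset)$, and output the sum of the gates of the entries whose graph satisfies $\psi$. These graphs have constant size. By (T1)--(T4), applied with the empty context, the output contains $x^S$ exactly once for each colored set with $G[S]\models\psi$, and contains nothing else.

Each recursive call shrinks $U$ by a factor of at least $12/11$, so the depth is $\Oh(\log n)$. Each call makes at most $n(n+1)^{2s}$ further calls. Hence there are $n^{\Oh(s\log n)}$ calls in total. The boundary gains at most $2s$ vertices per level, so $|B|=\Oh(s\log n)$ throughout. Since also $|B|\leq n$, every compressed table has $n^{\Oh(s\log n)}$ entries. The work in one call, apart from its recursive calls, is polynomial in this bound and in the time taken by Lemma~\ref{lem:family}. The total is $n^{\Oh(s\log n)}$.
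\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Induced subgraphs of a $C_{>t}$-free graph are $C_{>t}$-free. So Lemma~\ref{lem:value} gives $s_{2k}(G)=\Oh(t^2\log n)$, and Theorem~\ref{thm:general} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:tw}, there is a constant $k\geq 1$, depending only on $d$ and $t$, that bounds the treewidth of every $d$-degenerate induced subgraph of $G$. Being $d$-degenerate is expressible in \cmso: every nonempty vertex set contains a vertex with at most $d$ neighbors in that set. Apply Theorem~\ref{thm:uniform} with this $k$, with $q=1$, and with the conjunction of this sentence and $\phi$.
\end{proof}

Every gate we construct computes a multilinear polynomial with coefficients in $\{0,1\}$. Thus the numbers arising in the evaluations described in the introduction have polynomially many bits.

Finally, Nikabadi and Rz\k{a}\.zewski~\cite[Lemma 4.2]{NR} prove the following for fixed $t$, $w$, and $D$. On an $n$-vertex graph of induced $P_t$-packing branchwidth at most $w$, the moves of Section~\ref{sec:framework} can force all components down to at most $5n/6$ vertices using $\Oh(\log n)$ successes. This class is hereditary, so its members satisfy $s_D(G)=\Oh(\log n)$. By Theorem~\ref{thm:general}, the circuit of Theorem~\ref{thm:uniform} can be constructed for these graphs in time $n^{\Oh(\log^2 n)}$, without being given a branch decomposition.

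\end{document}
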